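\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\oo}{\mathbb{O}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ui}{\imath}
\newcommand{\mc}{\mathcal}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Exceptional values of slice regular functions\\ over real alternative $^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the classification of singularities of slice regular functions, due to Ghiloni, Perotti and Stoppato, to a great Picard theorem. It is valid over every finite-dimensional real alternative $^*$-algebra that has imaginary units, and it gives the optimal codimension of the set of exceptional values for each algebra. Over the quaternions and the octonions, the values omitted near an essential singularity lie on two M\"obius spheres of codimension two. If they are finitely many, there are at most $7$ and $15$ of them, respectively. At a real singularity one sphere suffices, the bounds become $5$ and $13$, and we determine exactly which sets occur. All these bounds are attained. We also determine the sets omitted by entire functions, which extends the four-point theorem of Ren and Zhao.
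\end{abstract}

\section{Introduction}

In one complex variable, the classification of isolated singularities culminates in Picard's great theorem: near an essential singularity, at most two points of the Riemann sphere are omitted. This paper establishes the corresponding result for \emph{slice regular} functions.

These functions were introduced over the quaternions $\hh$ by Gentili and Struppa \cite{GS}, and over a real alternative $^*$-algebra $A$ by Ghiloni and Perotti \cite{GP}. Their singularities come in spheres $\s_y$, which reduce to points when $y$ is real. Ghiloni, Perotti and Stoppato \cite[Theorems 9.4 and 9.5]{GPS} proved that such a sphere consists of removable singularities, consists of poles, or meets every slice in an essential singularity. They assume a condition that makes the spheres compact. They describe the third case through unboundedness, which gives no information on the values attained.

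What is known about the values concerns $\hh$ and the octonions $\oo$. Casorati--Weierstrass theorems were proven in \cite{Sto,GPS2}. Bisi and Winkelmann \cite{BW} showed that the values omitted by a nonconstant entire function over $\hh$ or $\oo$ lie in a real affine hyperplane. They proved the same for the values omitted near a \emph{real} essential singularity over $\hh$. Ren and Zhao \cite{RZ} recently replaced the hyperplane with a plane for \emph{entire} functions over $\hh$. Hu and Luan \cite{HL} obtained a second main theorem for semiregular functions on the whole of $\hh$. We know of no Picard theorem at a non real sphere, nor over other noncommutative algebras.

Section~\ref{sec:prel} defines the set $E_f(y)$ of \emph{exceptional values} of $f$ at $\s_y$. Over $\hh$ and $\oo$, these are the values omitted near $\s_y$. Section~\ref{sec:sums} contains the analytic tools.

In Section~\ref{sec:class} we classify singularities by the size of $E_f(y)$, with no compactness assumption. If $A$ is semisimple, as all Clifford algebras are, then $\s_y$ is essential if, and only if, $E_f(y)$ is nowhere dense. In that case $E_f(y)$ lies in a real algebraic set of codimension at least $\kappa(A)\in\{1,2\}$, and this explicit number is optimal for every $A$. For an arbitrary $A$, the same holds modulo the radical.

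Section~\ref{sec:div} treats $\hh$ and $\oo$, of dimension $d=4,8$. Picard's two points become two M\"obius spheres of dimension $d-2$ in $A\cup\{\infty\}$, and a finite exceptional set has at most $2d-1$ elements. Both statements are sharp. In particular, the hyperplane theorem of \cite{BW} is false at non real spheres.

In Section~\ref{sec:real} we characterize the exceptional sets at real singularities and the sets omitted by entire functions. They lie in affine subspaces of codimension two, and they have at most $2d-3$ elements when finite. This improves \cite{BW} for both algebras and contains the theorem of \cite{RZ}. At non real spheres we do not obtain such a complete list. There, Corollary~\ref{cor:finite} reduces the question of which finite sets can be omitted to an algebraic one.

\section{Assumptions and preliminaries}\label{sec:prel}

We fix the setting and refer to \cite{GP,GPS} for details.

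\vspace{.5em}
{\bf Assumption.} \emph{$A$ is a finite-dimensional unitary real alternative $^*$-algebra, and the set $\s_A:=\{x\in A \mid x+x^c=0,\ xx^c=1\}$ is not empty.}
\vspace{.5em}

This amounts to Assumptions (A)--(E) of \cite{GPS}. We do not make their Assumption (F), which forces $\s_A$ to be compact.

Let $A_\cc=A+\ui A$ be the complexification of $A$, and identify $\rr+\ui\rr$ with $\cc$. Let $D\subseteq\cc$ be open and invariant under conjugation. A holomorphic $F=F_1+\ui F_2:D\to A_\cc$ with $F(\bar z)=\overline{F(z)}$ is a \emph{stem function}. It induces the slice regular function
\[
f(\alpha+\beta J)=F_1(\alpha+\ui\beta)+JF_2(\alpha+\ui\beta)\qquad(\alpha+\ui\beta\in D,\ J\in\s_A).
\]
The domains arising in this way are called \emph{circular}. The slice product corresponds to the pointwise product of stem functions.

Let $y=\alpha+\beta J$, $\s_y=\alpha+\beta\,\s_A$ and $z_0=\alpha+\ui\beta$. The point $y$ is a \emph{singularity} for $f$ if $D$ includes a punctured neighborhood of $z_0$. We move it to infinity by considering the \emph{local stem}
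\[
\Phi(z):=F(z_0+1/z),
\]
which is holomorphic for large $|z|$. Write $\varphi^*(z):=\overline{\varphi(\bar z)}$, and call $\varphi$ \emph{real} if $\varphi^*=\varphi$. If $y\in\rr$, the local stems are exactly the real holomorphic germs at $\infty$. If $y\notin\rr$, every holomorphic germ is a local stem, since we can define $F$ near $\bar z_0$ by reflection.

By \cite[Theorems 9.4 and 9.5]{GPS}, the spherical order $\ord_f(\s_y)$ is finite exactly when $(z-z_0)^k(z-\bar z_0)^kF(z)$ extends holomorphically to $z_0$ for some $k$. Their third case, $\ord_f(\s_y)=+\infty$, thus means that $\Phi$ has an essential singularity at $\infty$. This condition makes sense without Assumption (F). When it holds, we call $\s_y$ \emph{essential} for $f$.

\begin{definition}
An element $c\in A$ is an \emph{exceptional value} of $f$ at $\s_y$ if $f-c$ is invertible for the slice product in $U\setminus\s_y$, for some circular neighborhood $U$ of $\s_y$. Equivalently, $\Phi(z)-c$ is invertible in $A_\cc$ for all large $|z|$. The set of exceptional values is denoted by $E_f(y)$.
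\end{definition}

For the rest of this section, let $A=\hh$ or $\oo$ and $d=\dim A$. Extend the Euclidean product $(v|w)$ complex bilinearly to $A_\cc$ and set $Q(w):=(w|w)=ww^c$. An element $w$ is invertible if, and only if, $Q(w)\ne0$.

\begin{remark}
For $a,b\in A$, the equality $Q(a+\ui b)=0$ means that $|a|=|b|$ and $(a|b)=0$. This holds exactly when $a+Jb=0$ for some $J\in\s_A$; if $b\neq0$, then $J=-ab^{-1}$. Hence $f$ takes the value $c$ on the sphere corresponding to $z$ if, and only if, $Q(F(z)-c)=0$; see \cite{GP,Mo,BW}. Therefore, $E_f(y)$ is the set of values omitted by $f$ near $\s_y$. Every other value is taken on a sequence of spheres converging to $\s_y$.
\end{remark}

We will use the classical Lorentzian model of $\widehat A:=A\cup\{\infty\}$. Endow $M:=\rr\oplus A\oplus\rr$ with the form of signature $(d+1,1)$
\[
\la(s,v,t),(s',v',t')\ra:=(v|v')-\tfrac12(st'+s't),
\]
extended bilinearly to $M_\cc$. A vector $\xi$ is \emph{null} if $\la\xi,\xi\ra=0$, and $\xi\in M$ is \emph{timelike} if $\la\xi,\xi\ra<0$. The null lines of $M$ are spanned by the vectors $\xi_c:=(1,c,|c|^2)$, $c\in A$, and $\xi_\infty:=(0,0,1)$. The isometry group permutes them transitively. Distinct null lines are never orthogonal, and the orthogonal complement of a timelike vector is positive definite.

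For a subspace $V\subseteq M$, let $\Sigma(V):=\{c\in\widehat A\mid \xi_c\in V\}$. If $\Sigma(V)$ has at least two points, then $V$ is \emph{Lorentzian}, of signature $(k+1,1)$ for some $k\ge0$. In that case $\Sigma(V)$ is a \emph{M\"obius $k$-sphere}: a round $k$-sphere, or an affine $k$-plane together with $\infty$.

The \emph{lift} of $\Phi$, used also in \cite{HL}, is the null curve $X:=(1,\Phi,Q(\Phi))$. It satisfies
\begin{equation}\label{eq:lift}
\la X,\xi_c\ra=-\tfrac12Q(\Phi-c),\qquad \la X,\xi_\infty\ra=-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:null}
If $Z\in M_\cc$ is nonzero and null, then $\{c\in\widehat A\mid\la Z,\xi_c\ra=0\}$ is a M\"obius $(d-2)$-sphere or a point.
\end{lemma}

\begin{proof}
Write $Z=p+\ui q$. Then $\la p,p\ra=\la q,q\ra$ and $\la p,q\ra=0$. The common value cannot be negative. If it is positive, then $\{p,q\}^\perp$ is Lorentzian of dimension $d$. If it is zero, then $p$ and $q$ span a null line.
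\end{proof}

\section{Exponential sums near infinity}\label{sec:sums}

Let $\mc M$ be the field of germs of functions meromorphic in some region $|z|>\rho$. Let $\mc K$ be the subfield of those that are meromorphic at $\infty$ as well, and let $\mc G$ be the additive group of entire functions vanishing at $0$. We order $\mc G$ lexicographically by the real and imaginary parts of the Taylor coefficients. This total order is compatible with addition.

A \emph{unit} is a germ with neither zeros nor poles for large $|z|$. A unit has the form $z^ke^h$ with $h$ holomorphic. Splitting the Laurent series of $h$, we can write it uniquely as $ae^\gamma$ with $a\in\mc K\setminus\{0\}$ and $\gamma\in\mc G$. We call $\gamma$ its \emph{exponent}.

By the Weierstrass product theorem, every element of $\mc M$ is the product of an element of $\mc K$ and a function meromorphic in $\cc$. Hence the Nevanlinna functions $m(r,\varphi)$, $N(r,\varphi)$ and $T(r,\varphi)$ are defined on $\mc M$ up to $O(\log r)$, and their basic properties \cite[Chapters 1--2]{Ha} hold up to the same error. We will use subadditivity, the first main theorem $T(r,1/\varphi)=T(r,\varphi)+O(\log r)$, and two further facts:
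\begin{itemize}
\item $T(r,\varphi)=O(\log r)$ if $\varphi\in\mc K$, while $T(r,\varphi)/\log r\to+\infty$ otherwise;
\item $m(r,\varphi'/\varphi)=O(\log^+T(r,\varphi)+\log r)$ outside a set of finite measure.
\end{itemize}

Let $\Gamma\ne0$ be a finitely generated subgroup of $\mc G$, and let $T(r)$ be the sum of the $T(r,e^\gamma)$ over a finite set of generators. We write $S(r)$ for any quantity that, for each $\varepsilon>0$, is at most $\varepsilon T(r)$ outside a set of finite measure. The germs with $T(r,\varphi)=S(r)$ form a field $\mc F\supseteq\mc K$. By the estimate on $\varphi'/\varphi$, this field is closed under differentiation and, for $\varphi\neq0$,
\begin{equation}\label{eq:small}
T(r,\varphi)\le O(T(r))+S(r),\quad N(r,\varphi)+N(r,1/\varphi)=S(r)\quad\Longrightarrow\quad\varphi'/\varphi\in\mc F.
\end{equation}

The subgroup $\Gamma_0:=\{\gamma\in\Gamma\mid e^\gamma\in\mc F\}$ is proper, and $\Gamma/\Gamma_0$ is torsion-free. Thus $\Gamma=\Gamma_0\oplus\zz\beta_1\oplus\dots\oplus\zz\beta_n$ with $n\ge1$. Set $u_i:=e^{\beta_i}$ and $u^\mu:=u_1^{\mu_1}\cdots u_n^{\mu_n}$ for $\mu\in\zz^n$. By \eqref{eq:small}, we have $(bu^\mu)'\in\mc Fu^\mu$ for all $b\in\mc F$. This derivative is nonzero when $b\ne0$ and $\mu\neq0$, because $u^\mu\notin\mc F$.

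The next lemma is a version of Borel's theorem.

\begin{lemma}\label{lem:borel}
The monomials $u^\mu$, $\mu\in\zz^n$, are linearly independent over $\mc F$. The functions $e^\gamma$, $\gamma\in\mc G$, are linearly independent over $\mc K$.
\end{lemma}

\begin{proof}
Take a shortest nontrivial relation among the $u^\mu$ and divide it by one of its terms. Differentiating gives a shorter nontrivial relation, which is absurd.

Now take a shortest nontrivial relation $\sum a_je^{\gamma_j}=0$ over $\mc K$. We may assume $\gamma_1=0$. Let $\Gamma$ be generated by the $\gamma_j$. By the first statement, the terms with $\gamma_j\in\Gamma_0$ add up to zero. They include the first term but not all terms, which is again absurd.
\end{proof}

Therefore, the ring $\mc R$ of finite sums $\sum a_\gamma e^\gamma$ with $a_\gamma\in\mc K$ is the group algebra $\mc K[\mc G]$. It is a directed union of Laurent polynomial rings, so it is integrally closed.

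We need to extract square roots in $\mc R$. Results of this type for entire functions are due to Guo, Sun and Wang \cite{GSW}. They rest on estimates of greatest common divisors that go back to Corvaja and Zannier \cite{CZ} and to Levin and Wang \cite{LW}. We follow that strategy, together with Steinmetz's device for moving coefficients \cite{St}, and give a direct proof for germs.

\begin{proposition}\label{prop:root}
If $g\in\mc M$ and $g^2\in\mc R$, then $g\in\mc R$.
\end{proposition}

\begin{proof}
Let $g\neq0$. We argue by induction on the rank of a finitely generated group $\Gamma$ such that $g^2\in\mc K[\Gamma]$. If $\Gamma=0$, then $T(r,g)=O(\log r)$ and $g\in\mc K$.

Otherwise, we use the notation above and let $\mc K_0\subseteq\mc F$ be the fraction field of $\mc K[\Gamma_0]$. Unique factorization over $\mc K_0$ gives
\[
g^2=a\,u^\nu PR^2 .
\]
Here $0\ne a\in\mc K[\Gamma_0]$, $R\in\mc K_0[u]$, and $P\in\mc K_0[u]$ is squarefree, is divisible by no $u_i$, and equals $1$ if its degree is $0$.

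If $P=1$, then $a=(gu^{-\nu/2}/R)^2$. By induction, $a$ is a square in $\mc R$. Hence $g$ lies in the fraction field of $\mc R$, and so in $\mc R$. It remains to exclude that $P$ has total degree $\delta\ge1$. The derivative $P'=dP/dz$ is then a polynomial of degree $\delta$ in $\mc F[u]$.

\begin{itemize}
\item \emph{$P$ and $P'$ are coprime in $\mc F[u]$.} Since the characteristic is zero, $P$ is still squarefree over $\mc F$. A common irreducible factor $p$ would therefore divide $p'$, whence $p'=\lambda p$ with $\lambda\in\mc F$. Now $p$ has at least two terms $b_1u^{\mu_1}$ and $b_2u^{\mu_2}$, and both have logarithmic derivative $\lambda$. Their ratio is constant, contradicting Lemma~\ref{lem:borel}.

\item \emph{The counting function $N_0(r)$ of the common zeros of $P$ and $P'$, each taken with the smaller multiplicity, is $S(r)$.} Fix $\varepsilon>0$ and set $D_t:=\binom{t+n}{n}$. Let $t\ge2\delta$. By coprimality, the polynomials $u^\mu P$ and $u^\mu P'$ with $\mu\in\mathbb N^n$, $|\mu|\le t-\delta$, span an $\mc F$-vector space of dimension $D'_t=2D_{t-\delta}-D_{t-2\delta}$. Since $D_t-D'_t=O(t^{n-2})$, we can fix $t$ with $t(D_t-D'_t)<\varepsilon D'_t$. Choose a basis $\{\phi_j\}$ among these polynomials.

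Let $\Lambda_s$ be the complex span of the products of at most $s$ coefficients of $P$ and $P'$. Its dimension $l_s$ grows at most polynomially, so $\liminf l_{s+1}/l_s=1$. We can thus fix $s$ such that
\[
th<\varepsilon k,\qquad\text{where}\quad k:=l_sD'_t,\quad h:=l_{s+1}D_t-k .
\]
The $k$ functions $b\phi_j$, with $b$ in a basis of $\Lambda_s$, are linearly independent over $\cc$. Let $W\ne0$ be their Wronskian.

Each $b\phi_j$ is a combination, with constant coefficients, of the $k+h$ functions $\tilde bu^\mu$, where $\tilde b$ runs through a basis of $\Lambda_{s+1}$ and $\mu\in\mathbb N^n$, $|\mu|\le t$. The Wronskian of any $k$ of these is an element of $\mc F$ times the product of their $k$ monomials. Let $\Pi$ be the product of all $k+h$ monomials. By multilinearity, $W/\Pi$ is a polynomial over $\mc F$ of degree at most $th$ in the $1/u_i$. Consequently,
\[
N(r,1/W)\le T(r,W/\Pi)+O(\log r)\le th\sum_iT(r,u_i)+S(r).
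\]

Multiplying all $k$ functions by $\theta$ multiplies their Wronskian by $\theta^k$. So, at a point where $P$ and $P'$ vanish to order at least $q$ and the $b$'s have poles of order at most $q'$, the order of $W$ is at least $k(q-q')$. It follows that $kN_0(r)\le N(r,1/W)+S(r)$. Hence $N_0(r)\le\varepsilon\sum_iT(r,u_i)+S(r)$. This proves the claim, because $\sum_iT(r,u_i)=O(T(r))$.

\item \emph{Conclusion.} Since $au^\nu P$ is a square in $\mc M$, simple zeros of $P$ occur only at zeros or poles of $a$. At a zero of $P$ of order $q\ge2$, the derivative $P'$ vanishes to order $q-1\geq q/2$. Thus $N(r,1/P)\le2N_0(r)+S(r)=S(r)$. We also have $N(r,P)=S(r)$. By \eqref{eq:small}, $P'/P\in\mc F$, which contradicts coprimality.\qedhere
\end{itemize}
\end{proof}

\section{Classification of singularities by exceptional values}\label{sec:class}

We begin with a lemma in the spirit of the Picard theorems of Green \cite{Gr} and Eremenko \cite{Er} for curves in projective varieties.

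\begin{lemma}\label{lem:two}
Let $\mc X\subseteq\cc^n$ be an algebraic cone, and let $X$ be a holomorphic germ at $\infty$ with values in $\mc X$. Suppose that one component of $X$ is $1$ and that some component is not in $\mc K$. Then there exist nonzero $X_+,X_-\in\mc X$ such that every linear form $\ell$ for which $\ell(X)$ is a unit vanishes at $X_+$ or at $X_-$.
\end{lemma}

\begin{proof}
When $\ell(X)$ is a unit, we refer to its exponent as the exponent of $\ell$. By Lemma~\ref{lem:borel}, only finitely many exponents occur. One of them is $0$.

Suppose that some linear forms $\ell_1,\dots,\ell_s$ have no common zero on $\mc X\setminus\{0\}$. By the Nullstellensatz, the graded coordinate ring of $\mc X$ is a finite module over $\cc[\ell_1,\dots,\ell_s]$. Hence every linear form $\ell$ satisfies on $\mc X$ an identity
\begin{equation}\label{eq:int}
\ell^k=\sum_{j=1}^kp_j(\ell_1,\dots,\ell_s)\,\ell^{k-j},
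\end{equation}
where $p_j$ is homogeneous of degree $j$.

If $0$ is the only exponent, then the forms of exponent $0$ have a common zero $X_+=X_-$ in $\mc X\setminus\{0\}$. Otherwise, by \eqref{eq:int}, all components of $X$ would have polynomial growth and would lie in $\mc K$.

If there are several exponents, let $\gamma_+$ be the largest and $\gamma_-$ the smallest. The forms of exponent other than $\gamma_+$ have a common zero $X_+\in\mc X\setminus\{0\}$. Otherwise, we could evaluate \eqref{eq:int} at $X$ with $\ell$ of exponent $\gamma_+$. The left-hand side would have exponent $k\gamma_+$ and the right-hand side would involve only smaller exponents, against Lemma~\ref{lem:borel}. In the same way, the forms of exponent other than $\gamma_-$ have a common zero $X_-$. Since $\gamma_+\neq\gamma_-$, the lemma follows.
\end{proof}

We recall the structure of alternative algebras \cite[Chapter III]{Sch}. The radical of $A$ is a nilpotent ideal. The quotient $\bar A$ by the radical is a direct sum of simple algebras, each isomorphic to one of
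\[
M_k(\rr),\ \text{the split octonions};\qquad M_k(\hh),\ \oo;\qquad M_k(\cc),\ \oo_\cc .
\]
We call the first two \emph{split}. We set $\kappa(A):=1$ if $\bar A$ has a split summand, and $\kappa(A):=2$ otherwise.

Each simple summand $B$ of $\bar A_\cc$ is $M_k(\cc)$ or $\oo_\cc$. Let $\delta_B$ be the determinant or the form $Q$, respectively, and let $\pi_B:A_\cc\to B$ be the projection. The image $\pi_B(A)$ is isomorphic to a simple summand of $\bar A$. It is either $B$ or a real form of $B$.

An element is invertible exactly when its minimal polynomial has nonzero constant term, and this can be tested modulo a nilpotent ideal. Hence $w\in A_\cc$ is invertible if, and only if, $\delta_B(\pi_Bw)\ne0$ for all $B$.

\begin{theorem}\label{thm:main}
Let $y$ be a singularity for a slice regular function $f$. Let $\bar\Phi$ be the image of the local stem in $\bar A_\cc$. Then one of the following assertions holds.
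\begin{enumerate}
\item $\bar\Phi$ is meromorphic at $\infty$, and $E_f(y)$ is the complement of a proper real algebraic subset of $A$.
\item $\bar\Phi$ has an essential singularity at $\infty$, and $E_f(y)$ is contained in a real algebraic subset of $A$ of codimension at least $\kappa(A)$.
\end{enumerate}
For every $A$ and every non real $y$, there is an $f$ in case 2 such that $E_f(y)$ contains a manifold of codimension $\kappa(A)$.
\end{theorem}

\begin{proof}
We treat the two cases and then optimality.
\begin{itemize}
\item Suppose $\bar\Phi$ is meromorphic at $\infty$. The product $\prod_B\delta_B(\pi_B(\Phi-c))$ lies in $\mc K$, so it is a unit unless it vanishes identically. Vanishing identically is a real algebraic condition on $c$. It fails for large real $c$.

\item Suppose $\pi_B\Phi$ has an essential singularity for some $B$. If $B=\oo_\cc$, let $\mc X$ be the null cone of $M_\cc$, and set
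\[
X(w):=(1,w,Q(w)),\qquad \ell_b:=\la\,\cdot\,,X(b)\ra.
\]
If $B=M_k(\cc)$, let $\mc X\subseteq\bigwedge^k\cc^{2k}$ be the cone of decomposable vectors. Let $X(w)$ be the Pl\"ucker vector of the graph of $w$, whose components are, up to sign, $1$ and the minors of $w$ of all sizes. Set $\ell_b:=(\,\cdot\,)\wedge X(b)$.

In both cases, $\ell_b(X(w))$ is a nonzero constant multiple of $\delta_B(w-b)$. Lemma~\ref{lem:two}, applied to $X(\pi_B\Phi)$, gives nonzero $X_\pm\in\mc X$ such that
\[
\pi_B(E_f(y))\subseteq Z_+\cup Z_-,\qquad Z_\pm:=\{b\in\pi_B(A)\mid\ell_b(X_\pm)=0\}.
\]
The vectors $X(b)$ span the ambient space, so $b\mapsto\ell_b(X_\pm)$ is a nonzero complex polynomial on $B$. Thus $Z_\pm$ is a proper real algebraic subset of $\pi_B(A)$. Its codimension is at least $2$ if $\pi_B(A)=B$. The same is true if $\pi_B(A)=\oo$, by Lemma~\ref{lem:null}.

The only other non split case is $\pi_B(A)=M_{k/2}(\hh)$, acting on $\cc^k=\hh^{k/2}$. Let $U_\pm\subset\cc^{2k}$ be the $k$-dimensional subspace defined by $X_\pm$. Then $b\in Z_\pm$ exactly when $bv=v'$ for some nonzero $(v,v')\in U_\pm$, and necessarily $v\ne0$. For each such pair, the condition $bv=v'$ has real codimension $2k$ in $M_{k/2}(\hh)$. It depends only on the point $[v:v']$ of $\mathbb P(U_\pm)$, which has real dimension $2k-2$. Hence $Z_\pm$ has codimension at least $2$.

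\item For optimality, choose any $B$, taking $\pi_B(A)$ split if $\kappa(A)=1$. Let $\epsilon\in B$ be a primitive idempotent, chosen in $\pi_B(A)$ in the split case. Then
\[
\delta_B(b-t\epsilon)=\delta_B(b)-t\mu(b),
\]
where $\mu$ is a polynomial. For invertible $b$ we have $\mu(b)=\delta_B(b)\lambda(b^{-1})$, with $\lambda$ a complex linear form. Choose $\Phi$ with $\pi_B\Phi=e^z\epsilon$ and with $\pi_{B'}\Phi=z$ for all other summands $B'$. Then $c$ is exceptional if, and only if, exactly one of $\delta_B$ and $\mu$ vanishes at $\pi_Bc$.

If $\pi_B(A)$ is split or equals $B$, consider the point $1-\epsilon$, where $\delta_B=0$ and $\mu=1$. Near it, the equation $\delta_B=0$ defines a manifold in $\pi_B(A)$ of real codimension $1$ or $2$, respectively. In the remaining cases, the kernel of $\lambda$ in $\pi_B(A)$ has codimension at most $2$, while the noninvertible elements have codimension at least $4$. The inverses of the invertible elements of this kernel form the required manifold.\qedhere
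\end{itemize}
\end{proof}

\begin{corollary}\label{cor:semisimple}
If $A$ is semisimple, then $\s_y$ is essential for $f$ if, and only if, $E_f(y)$ is nowhere dense. This equivalence fails over every $A$ that is not semisimple.
\end{corollary}

\begin{proof}
If $A$ is semisimple, then $\bar\Phi=\Phi$. Otherwise, take $\Phi=e^za$ with $a\neq0$ in the radical. This germ has an essential singularity but falls within case 1.
\end{proof}

\begin{example}
The Clifford algebras $\rr_n$ are semisimple. We have $\kappa(\rr_n)=1$ for $n\equiv0,6,7 \pmod 8$, and $\kappa(\rr_n)=2$ otherwise. The split quaternions and the split octonions, which are excluded in \cite{GPS}, are simple with $\kappa=1$.
\end{example}

\section{Study of the exceptional set over $\hh$ and $\oo$}\label{sec:div}

From now on, $A=\hh$ or $\oo$. For $E\subseteq A$ we set $\widehat E:=E\cup\{\infty\}$. By \eqref{eq:lift},
\[
\widehat E_f(y)=\{c\in\widehat A\mid\la X,\xi_c\ra\text{ is a unit}\}.
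\]

\begin{remark}\label{rmk:norm}
Conversely, let $X$ be a holomorphic null germ in $M_\cc$ such that $\la X,\xi_\infty\ra$ is a unit. Dividing $X$ by its first component gives the lift of a local stem, and the previous formula still holds. If $E_f(y)$ is not dense, then $\s_y$ is essential by Theorem~\ref{thm:main}.
\end{remark}

\begin{definition}
A \emph{configuration} consists of subspaces $V_0,V_1,\dots,V_m$ of $M$ such that:
\begin{itemize}
\item $V_0\subseteq V_j$ and $\Sigma(V_0)\neq\Sigma(V_j)$ for all $j\ge1$;
\item the sum of the subspaces $V_j/V_0$ of $M/V_0$ is direct.
\end{itemize}
Its \emph{rank} is $\dim\sum_jV_j$. Its \emph{pieces} are the sets $\Sigma(V_j)\setminus\Sigma(V_0)$, and its \emph{support} is their union.
\end{definition}

Given a lift $X$, we set
\begin{equation}\label{eq:conf}
V_0:=\{\xi\in M\mid\la X,\xi\ra=0\},\qquad W_\gamma:=\{\xi\in M\mid\la X,\xi\ra\in\mc Ke^\gamma\}.
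\end{equation}
By Lemma~\ref{lem:borel}, the sum of the $W_\gamma/V_0$ is direct. Thus $V_0$ and the finitely many $W_\gamma$ with $\Sigma(W_\gamma)\neq\Sigma(V_0)$ form a configuration, whose support is $\widehat E_f(y)$.

\begin{theorem}\label{thm:div}
Let $\s_y$ be essential for $f$. Then the following assertions hold.
\begin{enumerate}
\item $\widehat E_f(y)$ is the support of a configuration. It is contained in the union of two M\"obius $(d-2)$-spheres.
\item Either $E_f(y)$ contains an arc of a circle or of a line, or it has at most $2d-1$ elements.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{eq:conf} and from Lemmas~\ref{lem:two} and~\ref{lem:null}.

For the second, let $V_j=W_{\gamma_j}$, $1\le j\le m$, be the members of the configuration, and suppose that the support contains no arc. Then no $V_j$ is Lorentzian of dimension at least $3$. So each piece has at most two points, and it has two only if $\dim V_j=2$. We distinguish three cases.
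\begin{itemize}
\item If $V_0=0$, the support has at most $\sum_j\dim V_j\le d+2$ points.
\item If $\dim V_0\ge2$, it has $m\le d$ points.
\item If $\dim V_0=1$, it has at most $2m$ points, and $m\le d+1$.
\end{itemize}
To conclude that $\widehat E_f(y)$ has at most $2d$ points, we must exclude $m=d+1$ in the last case.

If $m=d+1$, then $\sum_jV_j=M$. Hence $X=\sum_jX_je^{\gamma_j}$, where each $X_j$ is nonzero, has components in $\mc K$ and is orthogonal to $V_i$ for all $i\ne j$. Take $j$ with $\gamma_j$ largest. The coefficient of $e^{2\gamma_j}$ in $\la X,X\ra=0$ shows that $X_j$ is null. But $\sum_{i\ne j}V_i$ is a Lorentzian hyperplane, so $X_j$ is a nonzero multiple of a vector that is not null. This is a contradiction.
\end{proof}

Two examples show that Theorem~\ref{thm:div} is sharp at every non real $y$.

\begin{example}
Let $c_0,c_1,c_2$ be the coordinates of $c\in A$ along $1,i,j$. Take $\Phi(z)=e^z(1+\ui i)+\ui j$. Then
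\[
Q(\Phi-c)=(|c|^2-1-2\ui c_2)-2(c_0+\ui c_1)e^z .
\]
Thus $E_f(y)$ is the symmetric difference of the $(d-2)$-sphere $\{|c|=1,\ c_2=0\}$ and the $(d-2)$-plane $\{c_0=c_1=0\}$. It lies in no affine hyperplane.
\end{example}

\begin{example}
We construct a function with exactly $2d-1$ exceptional values. On $\rr^d$, with coordinates $x_0,\dots,x_{d-1}$, consider
\[
q(x):=\sum_{k=0}^{d-2}\binom{d-2}{k}(x_{k+1}-x_k)^2+\varepsilon(x_0x_2-x_1^2).
\]
For $\varepsilon=0$, this form is positive semidefinite and its kernel is spanned by $(1,\dots,1)$. Hence, for small $\varepsilon>0$, it is positive definite on each hyperplane $x_j=0$. It also takes negative values, because $(1,\dots,1)$ is null but no longer in the kernel. So $q$ has signature $(d-1,1)$, and the vectors $\eta_j$ that represent the linear forms $x_j$ are timelike.

Identify $M$ with the orthogonal sum of $(\rr^d,q)$ and a Euclidean plane with orthonormal basis $v',v''$. We have $q(1,t,\dots,t^{d-1})=p(t)^2$, where $p(t):=(t-1)(1+t^2)^{d/2-1}$. Therefore, with $t=e^z$, the curve
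\[
X:=(1,t,\dots,t^{d-1})+\ui p(t)v'
\]
is null. For $\xi=\sum a_j\eta_j+s'v'+s''v''\in M$, we get $\la X,\xi\ra=\sum a_jt^j+\ui s'p(t)$. This is a unit only when it is a nonzero monomial in $t$. Since $a_j$ and $s'$ are real, that happens exactly when $s'=0$ and precisely one $a_j$ is nonzero.

The null lines that give units are thus those of the $d$ Lorentzian planes $\rr\eta_j+\rr v''$. There are $2d$ of them. We choose the identification of $M$ so that one of them is $\rr\xi_\infty$, and we apply Remark~\ref{rmk:norm}.
\end{example}

Large exceptional sets force the stem to have a special form. The next proof uses the square identity for the normal component, which appears in \cite{RZ}.

\begin{proposition}\label{prop:rigid}
Suppose $E_f(y)$ lies in no affine subspace of codimension two. Then the lift is a finite sum $X=\sum_\gamma X_\gamma e^\gamma$, where the $X_\gamma$ have components in $\mc K$.
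\end{proposition}

\begin{proof}
Let $V$ be the span of the $\xi_c$ with $c\in\widehat E_f(y)$. Its dimension exceeds by $2$ that of the affine span of $E_f(y)$. So $V$ is Lorentzian of dimension at least $d+1$. The orthogonal projection $X_V$ of $X$ to $V_\cc$ has components in $\mc R$, because it is determined by the units $\la X,\xi_c\ra$. If $V=M$, we are done. Otherwise, $X=X_V+gv$ with $v$ a unit normal to $V$. Then $g^2=-\la X_V,X_V\ra\in\mc R$, and Proposition~\ref{prop:root} gives $g\in\mc R$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $C\subset A$ be finite and let $y\notin\rr$. The following are equivalent.
\begin{enumerate}
\item $C\subseteq E_f(y)$ for some $f$ for which $\s_y$ is essential.
\item There is a nonconstant Laurent polynomial $R(t)$ over $A_\cc$ such that $Q(R(t)-c)$ is a nonzero monomial for each $c\in C$.
\end{enumerate}
\end{corollary}

\begin{proof}
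Given $R$, take $\Phi=R(e^z)$. Conversely, suppose first that $C$ lies in an affine subspace $H$ of codimension two. Then $R(t)=c_0+t(v'+\ui v'')$ works, where $c_0\in H\setminus C$ and $v',v''$ are orthonormal normals to $H$.

Otherwise, $\Phi=\sum\Phi_\gamma e^\gamma$ by Proposition~\ref{prop:rigid}. On the group generated by the exponents of $\Phi$, choose a homomorphism $n$ to $\zz$ that separates these exponents and $0$. Choose a large $z_1$ at which the nonzero coefficients of $\Phi$ and of the $Q(\Phi-c)$, $c\in C$, are finite and nonzero. The substitution $ae^\gamma\mapsto a(z_1)t^{n(\gamma)}$ respects sums and products, and it turns $\Phi$ into the required $R$.
\end{proof}

\section{Real singularities and entire functions}\label{sec:real}

We can now give a complete answer in the real case. The use of extreme coefficients in the proof is adapted from \cite{BW}.

\begin{theorem}\label{thm:real}
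Let $E\subseteq A$ and $y\in\rr$.
\begin{enumerate}
\item We have $E=E_f(y)$ for some $f$ with an essential singularity at $y$ if, and only if, $\widehat E$ is the support of a configuration of rank at most $d$ with $V_0$ positive definite.
\item We have $E=A\setminus f(A)$ for some nonconstant slice regular $f:A\to A$ if, and only if, such a configuration can be chosen with $\dim V_j/V_0=1$ for all $j\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The zero subspace counts as positive definite. We divide the proof into four steps.
\begin{itemize}
\item \emph{Necessity in 1.} Here $X^*=X$. Let $V$ be the span of the $\xi_c$ with $c\in\widehat E$, and suppose $\dim V\ge d+1$. By Proposition~\ref{prop:rigid}, $X=\sum X_\gamma e^\gamma$. The largest exponent $\gamma_+$ differs from the smallest exponent $\gamma_-$, because $0$ occurs and the singularity is essential. Since $\la X,X\ra=0$, the coefficient $X_{\gamma_+}$ is null.

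For $c\in\widehat E$, let $\gamma(c)$ be the exponent of $\la X,\xi_c\ra$. By uniqueness, $\gamma(c)$ is real. By Lemma~\ref{lem:borel}, $\la X_{\gamma_+},\xi_c\ra=0$ whenever $\gamma(c)\ne\gamma_+$. The complexification of $V^\perp$ contains no nonzero null vector, so $\gamma_+=\gamma(c)$ for some $c$. Hence $\gamma_+$ is real, and then $X_{\gamma_+}$ is real by uniqueness of the expansion.

At a large real point, $X_{\gamma_+}$ is therefore a nonzero null vector of $M$. Such a vector is orthogonal to just one $\xi_c$. So at most one $c\in\widehat E$ has $\gamma(c)\ne\gamma_+$. Likewise, at most one has $\gamma(c)\ne\gamma_-$. Thus $\widehat E$ has at most two points, which contradicts $\dim V\geq d+1$.

Hence $\dim V\le d$. Intersecting the spaces \eqref{eq:conf} with $V$ gives a configuration of rank at most $d$ with support $\widehat E$. Finally, $V_0$ is orthogonal to the null vectors $X(x)$ for large real $x$. These are not all proportional, so their span contains a timelike vector. Therefore $V_0$ is positive definite.

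\item \emph{Necessity in 2.} If the stem $F$ is a nonconstant polynomial, then so is every $Q(F-c)$. In this case $E=\emptyset$, and we take $V_0=0$ and $V_1=\rr\xi_\infty$. Otherwise, $F$ is a real germ with an essential singularity at $\infty$. By the previous step, the span $V$ of the $\xi_c$ with $c\in\widehat E$ has dimension at most $d$. For these $c$, the function $\la X,\xi_c\ra$ is real, entire and free of zeros, so it belongs to some $\rr e^\gamma$. We now use \eqref{eq:conf} inside $V$, with $\rr$ in place of $\mc K$.

\item \emph{Construction of a null curve.} Let a configuration as in the statement be given. If its support is $\{\infty\}$, we replace it with $V_0=0$, $V_1=\rr\xi_\infty$. In all cases, $\sum V_j$ then lies in a Lorentzian subspace $L$ of dimension $d$. Choose a timelike $\tau\in L\cap V_0^\perp$.

Complete a basis of $V_0$ to a basis of $L$ by vectors $v_1,\dots,v_k$, in such a way that the $v_\nu$ with $\nu$ in a set $I_j$ give a basis of $V_j/V_0$. Let $I_0$ be the set of remaining indices, and put $\tau_\nu:=\la\tau,v_\nu\ra$. For a small $\varepsilon>0$, set
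\[
p:=(1+z^2)^k,\quad p_\nu:=\tau_\nu p+\varepsilon z^\nu\ \text{ in case 1};\qquad p:=1,\quad p_\nu:=\tau_\nu\ \text{ in case 2}.
\]
For each $j\ge1$, the polynomials $p_\nu$ with $\nu\in I_j$ are linearly independent. In case 1, this is seen by evaluating a relation at $0$. In case 2, $I_j$ has a single element $\nu$, and $\tau_\nu\ne0$ because $V_j$ contains a nonzero null vector.

Define a real entire map $Y:\cc\to L_\cc$, orthogonal to $V_0$, by
\[
\la Y,v_\nu\ra=p_\nu e^{\varepsilon\sin jz}\quad(\nu\in I_j,\ j\ge1),\qquad
\la Y,v_\nu\ra=p\,(\tau_\nu+\varepsilon\sin\nu z)\quad(\nu\in I_0).
\]
On $\rr$ we have $Y/p=\tau+O(\varepsilon)$ uniformly. So $-\la Y,Y\ra$ is positive on $\rr$ for small $\varepsilon$. It follows that $-\la Y,Y\ra=\psi\psi^*$ with $\psi$ entire. Indeed, take a Weierstrass product $\psi_0$ over the zeros in the upper half-plane, and multiply it by a real entire square root of $-\la Y,Y\ra/(\psi_0\psi_0^*)$.

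Choose a real $G\in\mc G$ such that the characteristics of $\psi$ and of the components of $Y$ are $o(T(r,e^{\ui G}))$. This is possible because $T(r,e^{\ui G})\ge|G_n|r^n/4$ for every Taylor coefficient $G_n$, and the maximal term of an entire series can grow arbitrarily fast. Let $v',v''$ be an orthonormal basis of $L^\perp$ and let $\zeta:=(v'-\ui v'')/2$. Then
\[
X:=Y+\psi e^{\ui G}\zeta+\psi^*e^{-\ui G}\bar\zeta
\]
is real and entire, and $\la X,X\ra=\la Y,Y\ra+\psi\psi^*=0$.

\item \emph{Sufficiency.} We determine the $\xi\in M$ for which $\la X,\xi\ra$ is a unit. If $\xi\notin L$, then
\[
\la X,\xi\ra=\la Y,\xi\ra+\lambda\psi e^{\ui G}+\bar\lambda\psi^*e^{-\ui G},\qquad\lambda\neq0 .
\]
Suppose this were a unit $ae^\gamma$. Then $T(r,e^\gamma)=O(T(r,e^{\ui G}))$. For the group $\Gamma$ generated by $\ui G$ and $\gamma$, the functions $\psi$, $\psi^*$ and $\la Y,\xi\ra$ would lie in $\mc F$, while $e^{\ui G}$ would not. The right-hand side would involve at least two monomials $u^\mu$, and the unit only one. This contradicts Lemma~\ref{lem:borel}.

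Now let $\xi\in L$. If $\xi$ has a nonzero coordinate along some $v_\nu$ with $\nu\in I_0$, then both exponents $\pm\ui\nu z$ occur in $\la X,\xi\ra$. Otherwise, the exponent $\varepsilon\sin jz$ occurs exactly when $\xi$ has a nonzero component in $V_j/V_0$. By Lemma~\ref{lem:borel}, $\la X,\xi\ra$ is a unit if, and only if, $\xi\in V_j\setminus V_0$ for some $j$.

Since $\infty$ is in the support, Remark~\ref{rmk:norm} yields a real local stem with an essential singularity and with exceptional set $E$. In case 2, the units just found have no zeros in $\cc$. The stem is then entire, and it omits precisely the values in $E$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:real}
Let $E$ be the set of values omitted near a real essential singularity, or the set of values omitted by a nonconstant entire function. Then $E$ lies in an affine subspace of codimension two. If $E$ contains no arc of a circle or of a line, then it has at most $2d-3$ elements. Both bounds are attained by entire functions, and also at real singularities.
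\end{corollary}

\begin{proof}
The first statement expresses that the rank is at most $d$. For the second, we repeat the count in the proof of Theorem~\ref{thm:div}. The support has at most $d$ points unless $\dim V_0=1$. If $\dim V_0=1$, it has at most $2m\le2(d-1)$ points.

For sharpness, let $L\ni\xi_\infty$ be Lorentzian of dimension $d$. Taking $V_1=L$, with $V_0$ a positive definite hyperplane of $L$, gives a whole affine subspace of codimension two. Next, let $V_0\subset L$ be a positive definite line, and let $\eta_1,\dots,\eta_{d-1}$ be a basis of $L\cap V_0^\perp$ consisting of timelike vectors. The planes $V_j=V_0+\rr\eta_j$ give a support of $2d-2$ points. An isometry of $M$ moves one of them to $\infty$.
\end{proof}

Over the quaternions, Theorem~\ref{thm:real} becomes an explicit list.

\begin{example}
Let $A=\hh$. The sets $\widehat E$ occurring at real essential singularities are the subsets of a M\"obius $2$-sphere that contain $\infty$ and are of one of these types:
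\begin{itemize}
\item[(a)] at most four points;
\item[(b)] five or six points, not all on a circle, that form three orbits of the inversion in a circle;
\item[(c)] a circle, together with at most two further points that it does not separate;
\item[(d)] two disjoint circles;
\item[(e)] the whole $2$-sphere.
\end{itemize}
To see this, we work in a Lorentzian space $L$ of dimension $4$. If some $V_j$ equals $L$, we get (e). Otherwise there are three cases.
\begin{itemize}
\item If $V_0=0$, we get at most four independent points, or a circle and at most one point.
\item If $\dim V_0=1$, the reflection along $V_0$ acts as an inversion. We get at most three independent orbits, or a circle orthogonal to the mirror and at most one orbit.
\item If $\dim V_0=2$, we get one or two members of a pencil of disjoint circles, its limit points included.
\end{itemize}
Each listed set arises in this way. Indeed, let two pairs of points on a circle not separate each other, or let a circle not separate a pair of points off it. In either situation, the two corresponding subspaces of $L$ meet in a positive definite line, which serves as $V_0$. Moreover, a circle together with a point, or with a disjoint circle, belongs to a pencil as above.

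The condition $\dim V_j/V_0=1$ excludes only a circle with two further points. Every other set in the list is $\widehat{\hh}\setminus f(\hh)$ for some nonconstant entire $f$. In particular, an entire quaternionic function can omit exactly five values, but never exactly six.
\end{example}

\end{document}
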